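# Diffusion orthogonal polynomials on domains with a developable wall: the classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov classified the symmetric diffusion operators with an orthogonal polynomial eigenbasis on domains of $\mathbb R^3$ whose boundary contains a piece of a tangent developable. We obtain the classification in $\mathbb R^n$ for every $n\ge3$, for bounded and unbounded domains. There are ten families, and we determine their exact parameter ranges. For $n\ge4$ the list covers every developable boundary hypersurface that is not a cylinder.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a connected open set equal to the interior of its closure. Let $g=(g^{ij})$ be a smooth positive definite cometric on $\Omega$, and $\mu=\rho\,dx$ a probability measure on $\Omega$ with smooth positive density. Put
$$Lf=\rho^{-1}\sum\partial_i(\rho\, g^{ij}\partial_jf).$$
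We call $(\Omega,g,\rho)$ a *solution* (of the strong diffusion orthogonal polynomial problem of [BOZ]) if:

- the polynomials form a dense subspace of $L^2(\mu)$;
- for each $k$, the polynomials of degree $\le k$ have an orthogonal basis of eigenvectors of $L$;
- $L$ is $\mu$-symmetric on $C_c^\infty(\mathbb R^N)$. This is automatic for bounded $\Omega$.

A *wall* is an irreducible algebraic hypersurface $\Sigma\subset\mathbb C^N$ such that $\Sigma\cap\partial\Omega$ has dimension $N-1$. It is *developable* if its projective dual is a curve. Its *span* is then the dimension of the projective space spanned by this curve. The span equals $N$ exactly when $\Sigma$ is neither a cone nor a cylinder, and we then call $\Sigma$ a *tangent developable*.

### Previous results

Bakry, Orevkov and Zani [BOZ] treated dimension two, and Orevkov [O2] extended this to weighted degrees.

Orevkov [O1, Theorems 5.1, 5.2] classified the solutions in $\mathbb R^3$ with a tangent developable wall. His proof enumerates the space curves whose developable has degree at most six and solves large linear systems for their local branches. He also showed that conical walls in $\mathbb R^3$ have degree at most two. He extended his bounded examples to all dimensions using Coxeter groups, without a completeness statement.

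To my knowledge, no classification was known in any dimension above three. Soukhanov [S] studies curvature when the boundary has maximal degree. Xu [X] treats wrapped products whose eigenvalues depend only on the degree.

### New results

Identify an unordered $m$-tuple $t_1,\dots,t_m$ with the polynomial
$$P(t)=\prod(t-t_i)=\sum c_kt^{m-k}.$$
Let $D$ be its discriminant, and put
$$p_k=\sum t_i^k,\qquad T=\sum\partial_i,\qquad E=\sum t_i\partial_i,\qquad Q=p_2-\frac{\alpha p_1^2}{1+n\alpha},$$
where now $\partial_i=\partial/\partial t_i$. Products of vector fields mean symmetric tensor products.

In each row below, $\Omega$ is the set of $P$ with distinct roots satisfying the stated conditions. The roots are real except in row 9. In the coordinates $c_k$, the set $\Omega$ is open in a real affine space of dimension $n$. The density is
$$\rho=\text{const}\cdot|D|^{(\beta-1)/2}\,\psi .$$

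| | $m$ | conditions | $g$ | $\psi$ |
|---|---|---|---|---|
| 1 | $n$ | none | $\sum\partial_i^2+\alpha T^2$ | $e^{-Q}$ |
| 2 | $n$ | $Q<1$ | $\sum\partial_i^2+\alpha T^2-E^2$ | $(1-Q)^{c-1}$ |
| 3 | $n$ | $t_i>0$ | $\sum t_i\partial_i^2$ | $e^{-p_1}\prod t_i^{a-1}$ |
| 4 | $n$ | $t_i>0,\ p_1<1$ | $\sum t_i\partial_i^2-E^2$ | $(1-p_1)^{c-1}\prod t_i^{a-1}$ |
| 5 | $n$ | $0<t_i<1$ | $\sum t_i(1-t_i)\partial_i^2$ | $\prod t_i^{a-1}(1-t_i)^{b-1}$ |
| 6 | $n+1$ | $p_1=0$ | $\sum\partial_i^2-T^2/m$ | $e^{-p_2}$ |
| 7 | $n+1$ | $p_1=0,\ p_2<1$ | $\sum\partial_i^2-T^2/m-E^2$ | $(1-p_2)^{c-1}$ |
| 8 | $n+1$ | $t_i>0,\ p_1=1$ | $\sum t_i\partial_i^2-E^2$ | $\prod t_i^{a-1}$ |
| 9 | $n+1$ | $\lvert t_i\rvert=1,\ \prod t_i=1$ | $E^2/m-\sum t_i^2\partial_i^2$ | $1$ |
| 10 | $n+2$ | $p_1=0,\ p_2=1$ | $\sum\partial_i^2-T^2/m-E^2$ | $1$ |

The parameter ranges are
$$\alpha>-\frac1n,\qquad \beta>-\frac{2}{\min(m,n+1)},\qquad a,b>\max\Big(0,-\frac{(n-1)\beta}2\Big),\qquad c>0. \tag{1}$$

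**Theorem 1.** Let $n\ge3$. Up to an affine change of coordinates and a positive constant factor in $g$, the solutions in $\mathbb R^n$ with a tangent developable wall are exactly those in the table, with parameters satisfying (1). The wall is $\{D=0\}$.

**Theorem 2.** Let a solution in $\mathbb R^N$ have a developable wall $\Sigma$ of span $n\ge3$. Then there are an affine surjection $\pi:\mathbb R^N\to\mathbb R^n$ and a solution $(\tilde\Omega,\tilde g,\tilde\rho)$ from Theorem 1 such that
$$\pi(\Omega)=\tilde\Omega,\qquad \pi_*\mu=\tilde\mu,\qquad L(f\circ\pi)=(\tilde Lf)\circ\pi,\qquad \Sigma=\pi^{-1}\{D=0\}.$$

A developable hypersurface that is not a cylinder has span at least $N-1$. Hence:

**Corollary 3.** For $N\ge4$, the table with $n=N$ lists all solutions in $\mathbb R^N$ with a non-cylindrical developable wall. In particular, such a wall is never a cone.

Walls of span two, such as the quadratic cone in $\mathbb R^3$, are not treated here.

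For $n=3$ and $\beta=2p-1$, rows 1–10 are Orevkov's cases (i$_1$), (i$_6$), (i$_3$), (i$_4$), (i$_5$), (iii$_1$), (iii$_3$), (iii$_2$), (vi), (v). We do not use his classification. The models themselves are essentially known: they are of Calogero–Sutherland type [BF, HO] or come from [O1, §6]. What is new is the completeness of the list for all $n\ge4$, together with Theorem 2 and Corollary 3.

The proof derives a functional equation for $g$ on the dual curve. This equation forces the curve to be rational and expresses $g$ through a Bezoutian and a binary quartic. The dual curve, Plücker's formula and Bezoutians are used in [BOZ, O1]. The quartic is familiar from quasi-exactly solvable many-body problems [GGR, T], where the root coordinates are assumed from the outset.

## 2. General lemmas

We write $g\,\omega$ for the vector field dual to a 1-form $\omega$. We use the following result.

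**[BOZ, Theorem 2.21].** Let $\Omega,g,\rho$ be as in §1, with the polynomials dense in $L^2(\mu)$. They form a solution if and only if:

- the $g^{ij}$ are polynomials of degree $\le2$;
- $V=g\,d\log\rho$ is an affine vector field;
- some squarefree real polynomial $F$ vanishes on $\partial\Omega$ and divides both $\det g$ and $g\,dF$.

To handle projections we weaken the hypotheses slightly. Call $(\Omega,g,\rho)$ *admissible* if:

- **(H1)** $\deg g^{ij}\le2$, and $\Omega$ is a component of $\{F\ne0\}$ for a squarefree real $F$ dividing $g\,dF$.
- **(H2)** $\Omega^*=\Omega\cap\{\det g\neq0\}$ is nonempty and connected. On it $g$ is positive definite, $\rho$ is smooth and positive, and $V$ is affine.
- **(H3)** $\mu$ has all moments, and $\int f_1Lf_2\,d\mu=-\int g(df_1,df_2)\,d\mu$ for polynomials $f_1,f_2$.

Solutions are admissible, with $\Omega^*=\Omega$. By (H1), each factor $f$ of $F$ divides $g\,df$, and $F$ divides $\det g$.

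A wall of an admissible triple will mean an irreducible component $\Sigma=\{\Gamma=0\}$ of $\{F=0\}$ whose real points are Zariski dense. Thus $\deg\Sigma\le2N$. The lemmas of this section concern admissible triples.

**Lemma 2.1.** Let $f$ be a nonconstant real polynomial dividing $g\,df$, and let $Z=g\,d\log f$. Then $Zf$ is not a constant multiple of $f$.

*Proof.* If $Zf=cf$, then $g(df,df)=cf^2$, so $c>0$. The field $Z$ is affine. By (H3), for each integer $k\ge1$ the operator $L+2kZ$ is symmetric and nonpositive with respect to $f^{2k}\mu$ on the polynomials of degree $\le\deg f$. Divide by $2k$ and let $k\to\infty$. All eigenvalues of $Z$ on this space are then $\le0$, a contradiction. ∎

For a wall $\Sigma$, let $\mathcal Z$ be the space of closed real rational 1-forms $\omega$ such that $g\,\omega$ is an affine vector field tangent to $\Sigma$.

**Lemma 2.2.** If $f$ is a real factor of $F/\Gamma$, then $d\log f\in\mathcal Z$. Moreover, $d\log\rho\in\kappa\,d\log\Gamma+\mathcal Z$ for some real $\kappa$.

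*Proof.* The first claim holds because $g(df,d\Gamma)$ is divisible by $f\Gamma$.

Put $Z=g\,d\log\Gamma$. Since $\deg Z\Gamma\le\deg\Gamma$, Lemma 2.1 shows that $Z$ is generically transverse to $\Sigma$. The form $\omega=d\log\rho=g^{-1}V$ is closed and rational. So its period $2\pi i\kappa$ on a small loop around $\Sigma$ is the same at all generic points of $\Sigma$.

We have $\omega(Z)=V\Gamma/\Gamma$. On a complex trajectory of $Z$, therefore, $\omega=(V\Gamma/Z\Gamma)\,d\Gamma/\Gamma$. It follows that $V\Gamma=\kappa Z\Gamma$ on $\Sigma$. Thus $\kappa$ is real and $V-\kappa Z$ is tangent to $\Sigma$. ∎

**Lemma 2.3.** Let $O\subset\Omega$ be open and semialgebraic. Suppose that $\rho\ge c\prod|f_j|^{a_j}$ almost everywhere on $O$, with $c>0$, real $a_j$ and finitely many nonzero polynomials $f_j$. Then $O$ is bounded.

*Proof.* Remove the zeros of the $f_j$ from $O$, and suppose $O$ is unbounded. For large $R$, the supremum of
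$$\min\big(1,\operatorname{dist}(x,\mathbb R^N\setminus O),|f_1(x)|,|f_2(x)|,\dots\big)$$
over $|x|=R$ is a positive semialgebraic function of $R$. It therefore exceeds a fixed negative power of $R$.

The $f_j$ and their gradients grow polynomially. So, for some fixed $k$, the set $O$ contains a ball of radius $R^{-k}$ centred on $|x|=R$ on which $R^{-k}\le|f_j|\le R^k$. Then $\mu(|x|>R-1)$ is bounded below by a power of $R$, contradicting (H3). ∎

**Lemma 2.4.** The $g^{ij}$ are not all homogeneous quadratic forms.

*Proof.* Otherwise $\Omega^*$, which is a component of $\{\det g\ne0\}$, is a cone. On the part $|x|>1$ of a thin open subcone we have $|d\log\rho|=|g^{-1}V|\le k/|x|$, hence $\rho\ge c|x|^{-k}$. This contradicts Lemma 2.3. ∎

## 3. Reduction to full span

Let $\Sigma$ be a developable wall of span $n\ge3$, and let $C$ be the normalization of its dual curve. Locally on $C$, write the tangent hyperplanes as $\ell_t=0$, where $\ell_t$ is an affine function depending holomorphically on $t$. The $\ell_t$ span a space $W$ of dimension $n+1$.

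By biduality [GKZ, Ch. 1], $\Sigma$ is swept out by the codimension two subspaces $\Pi_t=\{\ell_t=\ell_t'=0\}$, and $\ell_t=0$ is tangent to $\Sigma$ along $\Pi_t$. Since $g\,d\Gamma=0$ on $\Sigma$,
$$g\,d\ell_t=0\quad\text{on }\Pi_t. \tag{2}$$

For generic $(t,s)$ the functions $\ell_t,\ell_t',\ell_s,\ell_s'$ are linearly independent. Indeed, their exterior product begins with $\frac1{12}(s-t)^4\,\ell_t\wedge\ell_t'\wedge\ell_t''\wedge\ell_t'''$. The polynomial $g(d\ell_t,d\ell_s)$ has degree $\le2$ and vanishes on $\Pi_t\cup\Pi_s$. After homogenizing, this gives
$$g(d\ell_t,d\ell_s)\in\operatorname{span}(\ell_t\ell_s,\ \ell_t'\ell_s,\ \ell_t\ell_s',\ \ell_t'\ell_s'). \tag{3}$$

**Proposition 3.1.** For a solution with such a wall, $1\in W$. If $1,y_1,\dots,y_n$ is a real basis of $W$, then $L$ and $\mu$ descend under $\pi=(y_1,\dots,y_n)$ to an admissible triple $(\tilde\Omega,\tilde g,\tilde\rho)$. This triple has $\tilde\Omega^*=\pi(\Omega)$ and has the tangent developable wall $\pi(\Sigma)$.

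*Proof.* Take a real basis $1,y_1,\dots,y_k$ of $W+\mathbb C$, with all $y_i\in W$, and put $\pi=y$. The polynomial $\Gamma$ depends only on $y$. By (3), so does $\tilde g^{ij}=g(dy_i,dy_j)$.

*The operator descends.* By (2), $g\,d\ell_t=\ell_tX_0+\ell_t'X_1$ with affine fields $X_0,X_1$. Their $y$-components can be chosen to depend only on $y$. Hence $\operatorname{div}(g\,d\ell_t)$ depends only on $y$.

With $Z,\kappa$ as in the proof of Lemma 2.2, $Z\ell_t$ depends only on $y$. The affine function $(V-\kappa Z)\ell_t$ vanishes on $\Pi_t$, so it lies in $W$. Therefore $L\ell_t=\operatorname{div}(g\,d\ell_t)+V\ell_t$ depends only on $y$. Thus $L$ descends, and $\pi_*\mu$ satisfies (H3).

*The domain.* The fields $g\,dy_i$ are tangent to $\{F=0\}$, and for fixed $y$ they are affine in the remaining coordinates. So every trajectory of $\tilde g\,dy_i$ that meets $\pi(\Omega)$ lifts, for its whole duration, to a trajectory in $\Omega$.

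The fields $\tilde g\,dy_i$ form a frame wherever $\det\tilde g\neq0$. It follows that $\pi(\Omega)$ is a component of $\{\det\tilde g\ne0\}$, and that these fields are tangent to the $(k-1)$-dimensional strata of its boundary.

Let $\tilde F$ be the squarefree product of $\Gamma$ and the irreducible equations of these strata. It divides $\tilde g\,d\tilde F$, and hence $\det\tilde g$. So $\pi(\Omega)$ lies in a component $\tilde\Omega$ of $\{\tilde F\ne0\}$. Its boundary in $\tilde\Omega$ has codimension $\ge2$, so it is dense in $\tilde\Omega$. Hence $\tilde\Omega^*=\pi(\Omega)$.

*The density.* Symmetry on $C_c^\infty(\mathbb R^N)$ gives $\int g(dy_i,df)\,d\mu=-\int fLy_i\,d\mu$ for $f\in C_c^\infty(\mathbb R^N)$. Take $f=\varphi(y)\chi(x/R)$, with $\varphi$ a test function and $\chi$ a cutoff, and let $R\to\infty$. Since the moments are finite, we obtain
$$\sum_j\partial_j(\tilde g^{ij}\tilde\rho)=(Ly_i)\,\tilde\rho$$
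in distributions. On $\pi(\Omega)$ this reads $d\tilde\rho=\tilde\rho\,\tilde g^{-1}\tilde V$ with $\tilde V$ affine. So $\tilde\rho$ is smooth and positive there, and the triple is admissible.

Finally, if $1\notin W$, then the $y_i$ form a basis of $W$, and $\tilde g$ is homogeneous quadratic by (3). Lemma 2.4 excludes this. ∎

In §§4–6 we show that an admissible triple in $\mathbb R^n$, $n\ge3$, with a tangent developable wall has the form given in the table. In §7 we determine the parameters and prove the converse. Together with Proposition 3.1, this proves both theorems.

## 4. The dual curve is rational

A point $x\in\mathbb C^n$ defines a section $P(t)=\ell_t(x)$ of the hyperplane bundle $\mathcal L$ of $C$. Let $m=\deg\mathcal L$. This identifies $\mathbb C^n$ with an affine hyperplane $\mathbb A\not\ni0$ in a base-point-free space $U\subset H^0(\mathcal L)$ of dimension $n+1$. Let $U_0\subset U$ be the direction of $\mathbb A$.

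The tensor $g(P)\in\operatorname{Sym}^2U_0$ is a symmetric section $G_P(t,s)=g(d\ell_t,d\ell_s)$ on $C\times C$. Extend it to be homogeneous quadratic in $P\in U$. The coefficients in (3) are unique, hence meromorphic. So
$$G_P(t,s)=P(s)\,(\delta^0_sP)(t)+P'(s)\,(\delta^1_sP)(t), \tag{4}$$
where $\delta_s^0,\delta_s^1$ are meromorphic differential operators of order $\le1$ on $\mathcal L$.

In a local coordinate and trivialization, put
$$B_P(t,s)=\frac{P'(t)P(s)-P(t)P'(s)}{s-t}.$$
The quadratic forms $P(t)P(s)$, $P'(t)P(s)$, $P'(t)P'(s)$, $B_P(t,s)$ span the space in (3). They remain independent at a generic point of the diagonal, where $B_P=P'^2-PP''$. So the coefficients of $G$ in this basis are holomorphic there.

Let $q(s)$ be the coefficient of $B_P$ at $t=s$. Then
$$\delta^0_s-\frac{q(s)}{s-t}\partial_t\quad\text{and}\quad\delta^1_s+\frac{q(s)}{s-t}\quad\text{are holomorphic at }t=s. \tag{5}$$
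Since $-q$ is the coefficient of $PP''$ in $G_P(s,s)$, the tensor $q(s)\partial_s^2$ does not depend on the coordinate or the trivialization.

**Lemma 4.1.** For generic $s$, the operators $\delta_s^0,\delta_s^1$ are holomorphic on $C\setminus\{s\}$.

*Proof.* At a point $t_0$, let $0=\nu_0<\dots<\nu_n$ be the vanishing orders of sections in $U$. Plücker's class formula (see [P]) states that
$$\deg\Sigma=2m+2\operatorname{genus}(C)-2-\sum_{t\in C}(\nu_1(t)-1).$$
Take two sections of orders $\nu_{n-1},\nu_n$ at $t_0$. Their Wronskian has $2m+2\operatorname{genus}(C)-2$ zeros. Its order is at least $\nu_1(t)-1$ at every $t$, and equals $\nu_{n-1}+\nu_n-1$ at $t_0$. Hence
$$\nu_{n-1}+\nu_n-\nu_1\le\deg\Sigma\le2n. \tag{6}$$

For generic $s$, the tangent line to the dual curve at $s$ is tangent nowhere else. Also, $\ell_s$ lies outside the osculating hyperplanes at the finitely many points with $\nu_1>1$.

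Fix $t_0\ne s$ and a generic $\theta\in\mathbb C$. Put
$$\delta=\delta_s^0+\theta\delta_s^1,\qquad U_\theta=\{P\in U:P'(s)=\theta P(s)\}.$$
The sections with $P(s)\ne0$ span $U_\theta$, so (4) gives $\delta U_\theta\subset U$. By the choice of $s$, the space $U_\theta$ contains sections of orders $0$ and $1$ at $t_0$ if $\nu_1=1$. It contains sections of orders $\nu_0,\dots,\nu_{n-1}$ if $\nu_1>1$.

Suppose $\delta$ has a pole at $t_0=0$. Write
$$\delta=t^{-k}\big(a(t)+b(t)\,t\partial_t\big)$$
with $a,b$ holomorphic, $(a(0),b(0))\ne(0,0)$ and $k\ge1$. Applying $\delta$ to a section of order $0$ gives $a(0)=0$. Hence $k\ge2$, and $\delta$ lowers each positive order by exactly $k$.

This is impossible if $\nu_1=1$. Otherwise $\nu_1-k,\dots,\nu_{n-1}-k$ must be $\nu_0,\dots,\nu_{n-2}$, so $\nu_i=ik$ for $i<n$. Then (6) gives $2n\ge(2n-3)k+1\ge4n-5$, which is false for $n\ge3$.

So $\delta$ is holomorphic at $t_0$ for generic $\theta$, which proves the lemma. ∎

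**Lemma 4.2.** The curve $C$ is rational.

*Proof.* On a curve of positive genus, a vector field cannot have a single simple pole as its only pole. Applied to the symbol of $\delta_s^0$, this gives $q=0$. By (5) and Lemma 4.1, both operators $\delta^i_s$ are then holomorphic everywhere.

If one of them, say $\delta$, had nonzero symbol, then $C$ would be elliptic and the symbol would be $\partial_u$ in a flat coordinate $u$. The form $(\delta P/P)\,du$ would have residue sum $m\ne0$, which is impossible.

So both operators are constants. By (4), $g$ then has rank $\le1$, a contradiction. ∎

The curve $C$ has real points because $\Sigma$ has smooth real points. We may therefore regard $U$ as a subspace, defined over $\mathbb R$, of the space $\mathcal P_m$ of polynomials in $t$ of degree $\le m$.

The global operators of order $\le1$ on $\mathcal O(m)$ form the algebra $\mathfrak g\cong\mathfrak{gl}_2$, with basis
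$$I=1,\qquad T=-\partial_t,\qquad E=m-t\partial_t,\qquad K=mt-t^2\partial_t.$$
Viewed as linear vector fields on $\mathcal P_m$, the operators $T$ and $E$ are the fields of §1. A generic $P\in U$ has $m\ge3$ simple roots by Bertini's theorem. For such $P$,
$$\xi\in\mathfrak g,\quad\xi P=0\quad\Longrightarrow\quad\xi=0, \tag{7}$$
because the symbol of $\xi$ must vanish at these roots.

By (5) and Lemma 4.1,
$$G_P(t,s)=q(s)B_P(t,s)+P(s)(\xi^0_sP)(t)+P'(s)(\xi^1_sP)(t), \tag{8}$$
where $\xi^i_s=a_i(t,s)+b_i(t,s)\partial_t\in\mathfrak g$ depends rationally on $s$. Symmetry of $G$ and uniqueness in (3) show that $a_0$ and $b_1$ are symmetric, and that
$$a_1(s,t)-b_0(t,s)=\frac{q(s)-q(t)}{s-t}. \tag{9}$$

**Lemma 4.3.** The function $q$ is a nonzero polynomial of degree $\le4$, and the $a_i,b_i$ are polynomials.

*Proof.* In their first argument, $a_i$ has degree $\le1$ and $b_i$ has degree $\le2$. The coefficient of $t^2$ in $b_0$ is $-1/m$ times the coefficient of $t$ in $a_0$. It is therefore affine in $s$, by symmetry of $a_0$.

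Apply $\partial_s^2$ to (9). The left side becomes affine in $t$. The right side becomes
$$2\,\frac{q(t)-q(s)-q'(s)(t-s)-\frac12q''(s)(t-s)^2}{(t-s)^3}.$$
So $q$ is a polynomial of degree $\le4$. Symmetry and (9) now show that all $a_i,b_i$ are polynomial in both arguments.

If $q=0$, then (8) and symmetry show that $G$ is induced by a tensor in $\operatorname{Sym}^2\mathfrak g$. Let $\mathfrak h\subset\mathfrak g$ be the image of this tensor. By (7), $\mathfrak hP=U_0$ for generic $P\in\mathbb A$. Thus $\dim\mathfrak h\ge3$ and $I\notin\mathfrak h$. Then $\mathfrak g=\mathfrak h+\mathbb CI$ preserves $U_0$, contradicting the irreducibility of $\mathcal P_m$. ∎

## 5. Normal forms

Let $\Lambda=U_0^\perp\subset\mathcal P_m^*$. It consists of the linear forms that are constant on $\mathbb A$. We have $\dim\Lambda=m-n+1$ and $\dim U^\perp=m-n$. Regard $q$ as a binary quartic, and let $e_z$ be the multiplicity of its root $z\in\mathbb P^1$.

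**Proposition 5.1.** The space $\Lambda$ lies in the span of the functionals $P\mapsto P^{(i)}(z)$ with $q(z)=0$ and $0\le i\le e_z-2$.

*Proof.* Choose the coordinate $t$ so that $\deg q=4$.

*Step 1: $q\mathcal P_{m-4}\subset U_0$.* Let $P\in U$ have simple roots $t_1,\dots,t_m$. By (8), $U_0$ contains the polynomials
$$\frac{G_P(t_i,s)}{P'(t_i)}=q(s)\frac{P(s)}{s-t_i}+b_0(t_i,s)P(s)+b_1(t_i,s)P'(s).$$
For $R\in\mathcal P_{m-4}$, sum these with weights $R(t_i)/P'(t_i)$. These weights annihilate polynomials of degree $\le2$ in $t_i$. By Lagrange interpolation, the sum is $qR$.

*Step 2: an identity for Wronskians.* For a polynomial $f$, put $\langle f\rangle=\sum_{q(z)=0}\operatorname{Res}_z(f/q)\,dt$. The pairing $\langle f_1f_2\rangle$ is nondegenerate on $\mathbb C[t]/(q)$. By Step 1, $\Lambda$ consists of the functionals $P\mapsto\langle hP\rangle$, with $h$ in a subspace $H\subset\mathbb C[t]/(q)$. The space $U^\perp$ corresponds to a hyperplane $H_1\subset H$. We claim that
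$$\big\langle h_1h_2\,(P_1P_2'-P_1'P_2)\big\rangle=0\qquad(h_1,h_2\in H,\ P_1,P_2\in U). \tag{10}$$

For $h\in H$, apply $\langle h\,\cdot\rangle$ to (8) in the variable $s$. This kills the left side and the term $qB_P$. By (7),
$$\big\langle h(s)\,(P(s)\xi^0_s+P'(s)\xi^1_s)\big\rangle=0\quad\text{in }\mathfrak g$$
for generic $P\in U$, and by linearity for all $P\in U$. Put
$$\Phi_{12}(t,s)=P_2(s)(\xi_s^0P_1)(t)+P_2'(s)(\xi_s^1P_1)(t),$$
and define $\Phi_{21}$ by exchanging $P_1$ and $P_2$. Then $\Phi_{12}(t,s)$ is killed by $\langle h_2\,\cdot\rangle$ in $s$, and $\Phi_{21}(s,t)$ is killed by $\langle h_1\,\cdot\rangle$ in $t$. By (9) and the symmetry of $a_0,b_1$,
$$\Phi_{12}(t,s)-\Phi_{21}(s,t)=\frac{q(s)-q(t)}{s-t}\big(P_1(t)P_2'(s)-P_1'(t)P_2(s)\big).$$
Apply both functionals, and use Hermite's interpolation formula
$$\Big\langle f(s)\,\frac{q(s)-q(t)}{s-t}\Big\rangle_s\equiv f(t)\pmod q.$$
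This gives (10).

*Step 3: every $h\in H$ vanishes at every root of $q$.* This statement is equivalent to the proposition.

If $m=3$, then $U=\mathcal P_3$, whose Wronskians span $\mathbb C[t]/(q)$. So (10) gives $h^2=0$.

Let $m\ge4$. Suppose that the set $A$ of roots of $q$ at which $h\ne0$ has $j\ge1$ elements. We use the following observation.

> $(*)$ Let $k\ge0$ and $w_z\ne0$ for $z\in A$. If the functionals $P\mapsto\sum_{z\in A}w_zR(z)P(z)$, for $R\in\mathcal P_k$, all vanish on $U$, then they form a subspace of $U^\perp$ of dimension $k+1$.

Indeed, if $k\ge j-1$, one of them is a point evaluation, although $U$ has no base point. So $k<j-1$, and $R$ is determined by its values on $A$.

In (10), take $P_1=P$ and $P_2=qR$. This gives
$$\langle h_1h_2q'RP\rangle=\sum_z e_z\,h_1(z)h_2(z)R(z)P(z)=0\qquad(R\in\mathcal P_{m-4},\ P\in U). \tag{11}$$
With $h_1=h_2=h$, observation $(*)$ gives $m-3\le m-n$. This is already a contradiction if $n\ge4$.

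If $n=3$, these functionals span $U^\perp$. So $U\supset r\mathcal P_{m-j}$, where $r=\prod_{z\in A}(t-z)$. Apply (10) with $h_1=h$, $h_2=h^2q'\in H_1$, $P_1=P$ and $P_2=rR$:
$$\sum_{z\in A}e_z\,h(z)^3r'(z)R(z)P(z)=0\qquad(R\in\mathcal P_{m-j},\ P\in U).$$
By $(*)$, $m-j+1\le m-3$, so $j=4$. Then $hq'$ is invertible modulo $q$. But (11) gives $hq'H\subset H_1$, contradicting $\dim H_1<\dim H$. ∎

Thus $\Lambda$ is supported either at one multiple root of $q$ or at two double roots. Move such a root to $\infty$, so that $q=q_0+q_1t+q_2t^2$.

Write $P=\sum c_kt^{m-k}=c_0\prod(t-t_i)$. In the coordinates $(c_0,t_1,\dots,t_m)$, let $G^q=\sum q(t_i)\partial_i^2$. Partial fractions give
$$G^q_P(t,s)=\sum_i\frac{q(t_i)P(t)P(s)}{(t-t_i)(s-t_i)}=q(s)B_P(t,s)+P(s)\Big(mq_2-\frac{q(s)-q(t)}{s-t}\partial_t\Big)P(t). \tag{12}$$
The operator in parentheses belongs to $\mathfrak g$. Comparing with (8) and using symmetry, we obtain
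$$G=G^q+S,\qquad S=\sum_{\xi\in\{I,T,E,K\}}\xi\otimes S_\xi\in\operatorname{Sym}^2\mathfrak g.$$

The basis fields act on the coefficients by
$$Ic_k=c_k,\quad Ec_k=kc_k,\quad Tc_k=-(m-k+1)c_{k-1},\quad Kc_k=(k+1)c_{k+1}.$$
Moreover $G^qdc_0=0$, and
$$\begin{aligned}
G^qdc_1&=-c_0(q_0T+q_1E)&&\text{if }\deg q\le1,\\
G^qdc_2&=-q_0(c_1T+c_0E)&&\text{if }\deg q=0,\\
G^qdc_m&=c_mE&&\text{if }q=t^2.
\end{aligned}$$
For $\lambda\in\Lambda$, we have on $U$
$$G^qd\lambda+\sum_\xi(\xi\lambda)\,S_\xi=0. \tag{13}$$
By (7), this holds as an identity in $\mathfrak g$ at each $P\in U$.

**Proposition 5.2.** After a change of $t$, the space $\mathbb A$ consists of the monic polynomials of degree $m$ satisfying the equations below, and
$$g=\sum q(t_i)\partial_i^2+\alpha T^2+2\eta\, TE+\gamma E^2.$$

- **(a)** $m=n$, no equations, $\deg q\le2$.
- **(b)** $m=n+1$, $c_1=0$, $\deg q\le1$, $\alpha=-q_0/m$, $\eta=-q_1/m$.
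- **(c)** $m=n+1$, $c_2$ is a nonzero constant, $\deg q=0$.
- **(d)** $m=n+2$, $c_1=0$, $c_2$ is a nonzero constant, and $g=q_0(\sum\partial_i^2-T^2/m-E^2/p_2)$.
- **(e)** $m=n+1$, $c_m$ is a nonzero constant, and $g$ is a multiple of $\sum t_i^2\partial_i^2-E^2/m$.

The coordinate $t$ is real, except that in (e) complex conjugation may instead act by $t\mapsto1/\bar t$.

*Proof. One root.* The root is real because $\Lambda$ is defined over $\mathbb R$. By Proposition 5.1, $\Lambda\subset\operatorname{span}(c_0,\dots,c_{2-\deg q})$.

Let $k$ be the largest index occurring in $\Lambda$. Evaluating (13) at $t^{m-k-1}\in U_0$ gives $S_K=0$. By symmetry, $K$ does not occur in $S$.

Hence $g\,dc_0=c_0S_I$, and $S_Ic_0$ is a constant multiple of $c_0$. By Lemma 2.1, $c_0$ is constant on $\mathbb A$. It is nonzero because $\infty$ is not a base point. So $S_I=0$, and we normalize $c_0=1$.

After a translation of $t$, the space $\mathbb A$ is defined by no equation, by $c_1=0$, by $c_2=\text{const}$, or by both. For $c_1$ and $c_2$, equation (13) reads
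$$q_0T+q_1E+mS_T=c_1S_E,\qquad q_0(c_1T+E)+(m-1)c_1S_T=2c_2S_E.$$
Setting $c_1=0$ gives the assertions in (b)–(d).

*Two roots.* Place them at $0$ and $\infty$, and scale so that $q=t^2$. Then $\Lambda\subset\operatorname{span}(c_0,c_m)$ contains a form $\lambda$ involving both $c_0$ and $c_m$. Evaluating (13) at $t^{m-1}$ and at $t$ gives $S_K=S_T=0$. Hence
$$G\,dc_0=c_0S_I,\qquad G\,dc_m=c_m(E+S_I+mS_E).$$
If $\Lambda=\mathbb C\lambda$, then $U=\mathcal P_m$ and (13) forces $S_I=0$. Then $g\,dc_0=0$ although $c_0\notin\Lambda$, which is impossible.

So $c_0$ and $c_m$ are both constant on $\mathbb A$, and both are nonzero. This gives $S=-E^2/m$. The two roots are real or conjugate, which gives the two real structures. ∎

In each case $\Sigma=\{D=0\}$. Indeed, the pairs $(P,t)$ with $P\in\mathbb A$ and $P(t)=P'(t)=0$ form an affine bundle over $\mathbb C$, or over $\mathbb C^*$ in case (e). So $\{D=0\}$ is irreducible.

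The flow of an affine field tangent to $\Sigma$ preserves the dual curve, so it acts by automorphisms of $(C,\mathcal L)$. The field is therefore an element $\xi\in\mathfrak g$ with $\xi\lambda=0$ on $\mathbb A$ for all $\lambda\in\Lambda$. The formulas for $\xi c_k$ now give
$$g\mathcal Z\subset\operatorname{span}(T,E)\ \text{ in (a)},\qquad g\mathcal Z\subset\mathbb RE\ \text{ in (b)},\qquad\mathcal Z=0\ \text{ in (c), (d), (e)}. \tag{14}$$

## 6. Domains and densities

By Lemma 2.2, the space $\mathcal Z$ controls both $\rho$ and the factors of $F/\Gamma$. We allow rescaling of $g$ by any nonzero real number, so $g$ is definite on $\Omega^*$. The sign is fixed at the end, since the cometrics in the table are positive (§7).

**Lemma 6.1.** Let $P$ be a real monic polynomial of degree $m\ge3$ with $D\neq0$. It can be moved to infinity along a path in $\{D\ne0\}$:

1. with $c_2$ fixed;
2. with $p_1,p_2$ fixed, if $P$ has a nonreal root;
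3. with $p_1$ fixed and $P(0)\ne0$, if its roots are nonzero and are not all real of one sign.

*Proof.* The polynomials with $D\ne0$ and a given number of real roots form a connected set. So do the centred ones, those with $p_1=0$, for which $c_2=-p_2/2$.

Stretching the real parts of the roots of a generic centred polynomial makes $c_2<0$. A large translation makes $c_2>0$. If there are nonreal roots, stretching the imaginary parts also makes $c_2>0$.

So $P$ can be joined to a polynomial with $c_2=0$. In case 2, after centring $P$, this can be done through centred polynomials. If $c_2(P)=0$, simply dilate the roots. Otherwise follow the path up to the first zero of $c_2$, dilating the roots so as to keep $c_2$ fixed. The dilation factor tends to infinity. This proves 1 and 2.

For 3, stretch the imaginary parts. If all roots are real, move the two extreme roots apart instead. ∎

### Cases (c), (d), (e)

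By (14), $F=\Gamma$ and $\rho$ is a constant times a power of $|D|$. By Lemma 2.3, $\Omega$ is a bounded component of $\{D\neq0\}$.

Lemma 6.1(1) excludes (c). In (d), Lemma 6.1(2) shows that all roots are real, and a dilation gives **row 10**.

In (e), let $P$ maximize $|D|$ on $\Omega$. We have $\partial_i\log D=P''(t_i)/P'(t_i)$ and $E\log D=m(m-1)$. So the equation $g\,d\log D=0$ says that $tP''-(m-1)P'$ vanishes at all $m$ roots. This polynomial has degree $<m$, so it is zero, and $P=t^m+c_m$.

At this point $p_1=p_2=0$. Hence $g(dp_1,dp_1)=0$, while $g\,dp_1\ne0$. If $t$ is real, this contradicts semidefiniteness. So conjugation is $t\mapsto1/\bar t$.

The roots of $t^m+c_m$ then lie on the unit circle. Simple roots cannot leave the circle, so the same holds throughout $\Omega$. Rotate so that $\prod t_i=1$. The resulting set of configurations is parametrized, through $t_k=e^{i\theta_k}$, by the connected alcove
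$$\theta_1<\dots<\theta_m<\theta_1+2\pi,\qquad\sum\theta_k=0.$$
This is **row 9**.

### Case (b)

If $\mathcal Z=0$, then $\Omega$ is bounded as above and is also invariant under dilations, which is impossible. So $g^{-1}E$ is closed and spans $\mathcal Z$.

**$q=1$.** Here $g\,dp_2=2(1+\gamma p_2)E$. So $F$ divides $\Gamma\cdot(1+\gamma p_2)$. The density is a power of $|D|$ times $e^{-\tau p_2}$ if $\gamma=0$, or times a power of $|1+\gamma p_2|$ if $\gamma\ne0$.

By Lemma 2.3, the sets $\Omega\cap\{|p_2|<R\}$ are bounded. By Lemma 6.1(2), all roots are real. If $\gamma=0$, Lemma 2.3 gives $\tau>0$, and a dilation gives **row 6**. Otherwise $\Omega$ is bounded, so $\gamma<0$, and a dilation gives **row 7**.

**$q=t-z$.** Put $u=\sum(t_i-z)^{-1}=-P'(z)/P(z)$. Then $T\log P(z)=u$ and $E\log P(z)=m+zu$, so
$$g\,d\log P(z)=\big(\gamma m+(\gamma z-1/m)\,u\big)E.$$
The functions $u$ and $P(z)$ are independent on $\mathbb A$. Hence closedness of $g^{-1}E$ forces $\gamma zm=1$, that is, $S=(E-zT)^2/(zm)$.

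In the new coordinate $(z-t)/(zm)$ we have $p_1=1$, and $g$ is a multiple of $\sum t_i\partial_i^2-E^2$. The space $\mathcal Z$ is spanned by $d\log P(0)$. So $\Omega$ is bounded, and by Lemma 6.1(3) all roots are positive. This is **row 8**.

### Case (a) with $q=1$

Put $y=p_1/n$, $w=p_2-ny^2$ and $\sigma=\alpha+1/n$. Then
$$g\,dy=(\sigma+\eta y)T+(\eta+\gamma y)E,\qquad g\,dw=2(\eta w-y)T+2(1+\gamma w)E.$$
The Gram determinant of $dy,dw$ is $4w\Theta$, where
$$\Theta=\sigma+2\eta y+\gamma y^2+(\sigma\gamma-\eta^2)w.$$
For $\omega=g^{-1}(v_0T+v_1E)$ and $\varepsilon=\gamma v_0-\eta v_1$, we find
$$\omega=\frac{(v_0+v_1y+\varepsilon w)\,dy+\frac12(\sigma v_1-\eta v_0-\varepsilon y)\,dw}{\Theta},\qquad d\omega=\frac{\varepsilon}{2\Theta}\,dw\wedge dy.$$
If $\eta=\gamma=0$, then $\mathcal Z$ is spanned by $dy$ and $dQ$, where $Q=w+y^2/\sigma$ is the form of §1. Otherwise $\mathcal Z$ is spanned by $d\log\Theta$.

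In both cases, Lemmas 2.3 and 6.1(2) show as before that all roots are real. Hence $w>0$ and $\Theta>0$ on $\Omega^*$.

In the first case $\sigma>0$ and $F=\Gamma$. The density is a power of $|D|$ times $e^{\tau'y-\tau Q}$. Lemma 2.3, applied to $|y|<1$, gives $\tau>0$. A translation and a dilation give **row 1**.

In the second case $\Omega$ is bounded. So the plane region $\{w>0,\ \Theta>0\}$ has a bounded component. This forces $\sigma\gamma<\eta^2$ and $\gamma<0$. Translate and dilate so that $\eta=0$ and $\gamma=-1$. Then $\sigma>0$ and $\Theta=\sigma(1-Q)$. This is **row 2**.

### Case (a) with $\deg q\ge1$

Regard $S$ as the matrix $\left(\begin{smallmatrix}\alpha&\eta\\\eta&\gamma\end{smallmatrix}\right)$. Put
$$\mathbf e(t)=(1,t)^{\mathsf T},\qquad M=\sum_i\frac{\mathbf e(t_i)\mathbf e(t_i)^{\mathsf T}}{q(t_i)}.$$
The equation $g\,\omega=v_0T+v_1E$ is equivalent to
$$\omega=\sum_i\frac{f_0+f_1t_i}{q(t_i)}\,dt_i,\qquad(1+SM)f=v, \tag{15}$$
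where $f=(f_0,f_1)^{\mathsf T}$. Since $\det g\not\equiv0$, we have $\det(1+SM)\not\equiv0$. So $f$ is a rational function of $M$.

The forms $\sum dt_i/q(t_i)$ and $\sum t_i\,dt_i/q(t_i)$ are closed and independent. If $\omega$ is closed, then $df_0$ and $df_1$ lie pointwise in their span. Assume from now on that $\omega\in\mathcal Z$.

**$q=t$.** Here
$$M=\begin{pmatrix}p_{-1}&n\\n&p_1\end{pmatrix},\qquad\omega=f_0\,d\log P(0)+f_1\,dp_1.$$
The functions $p_{-1},p_1,P(0)$ are independent because $n\ge3$. So $f$ depends only on $p_1$, and closedness makes $f_0$ constant. Differentiating (15) in $p_{-1}$ gives $f_0S\mathbf e(0)=0$.

Hence $f_1$ times the second column $(\alpha n+\eta p_1,\ 1+\eta n+\gamma p_1)^{\mathsf T}$ of $1+SM$ is constant. Let $l(p_1)$ be a nonzero entry of this column. Then
$$\mathcal Z\subset\operatorname{span}\big(d\log P(0),\ dp_1/l\big).$$
By Lemma 2.3, the sets $\Omega\cap\{|p_1|<R\}$ are bounded. By Lemma 6.1(3), the roots are real and of one sign, which we may take positive.

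Thus $P(0)$ divides $F$, so $d\log P(0)\in\mathcal Z$. This gives $S\mathbf e(0)=0$, that is, $\alpha=\eta=0$ and $l=1+\gamma p_1$. As in case (b), we obtain **row 3** if $\gamma=0$ and **row 4** otherwise.

**$q=t^2$.** Here
$$M=\begin{pmatrix}p_{-2}&p_{-1}\\p_{-1}&n\end{pmatrix},\qquad\omega=-f_0\,dp_{-1}+f_1\,d\log P(0).$$
The functions $p_{-2},p_{-1},P(0)$ are independent. As before, $f$ depends only on $p_{-1}$, the function $f_1$ is constant, and $f_0S\mathbf e(0)=0$. Either $f_0=0$, or $\alpha=\eta=0$ and then $f_0=v_0$. So $f$ is constant.

Hence $F$ divides $\Gamma P(0)$, and $\rho$ is a product of powers of $|D|$ and $|P(0)|$ times $e^{\tau p_{-1}}$. Then $\Omega$ is invariant under dilations, so $\Omega\cap\{|p_{-1}|<1\}$ is unbounded. This contradicts Lemma 2.3.

**$q$ has distinct roots $z_1,z_2$.** Put $u_j=-P'(z_j)/P(z_j)$. Then
$$M=\text{const}+\sum_j\frac{u_j}{q'(z_j)}\mathbf e(z_j)\mathbf e(z_j)^{\mathsf T},\qquad\omega=\sum_j\frac{f\cdot\mathbf e(z_j)}{q'(z_j)}\,d\log P(z_j).$$
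The translation $P\mapsto P+\epsilon q$ of $\mathbb A$ fixes both values $P(z_j)$, so it fixes $f$. Thus
$$\sum_j\frac{q'(z_j)}{P(z_j)}\,\frac{\partial f}{\partial u_j}=0.$$
For $n\ge3$ the functions $u_1$, $u_2$, $P(z_1)/P(z_2)$ are algebraically independent. So $f$ is constant. Differentiating (15) in $u_j$ now gives
$$(f\cdot\mathbf e(z_j))\,S\mathbf e(z_j)=0. \tag{16}$$

Hence $F$ divides $\Gamma P(z_1)P(z_2)$, and $\rho$ is a product of powers of $|D|$ and the $|P(z_j)|$. If the $z_j$ are nonreal, there may also be a factor $e^{\tau\arg P(z_1)}$. This factor is bounded away from zero on each of the finitely many components of $\Omega^*\cap\{\operatorname{Im}P(z_1)\ne0\}$. In either case $\Omega$ is bounded, by Lemma 2.3.

A generic $P\in\Omega$ with nonreal roots could be sent to infinity in $\Omega$ by stretching their imaginary parts. So all roots are real. An extreme root could be sent to infinity unless $z_1,z_2$ are real and all roots lie between them.

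Therefore both $P(z_j)$ divide $F$, and (16) gives $S=0$. Taking $z_1=0$ and $z_2=1$ gives **row 5**.

## 7. The parameter ranges and the converse

**Algebraic conditions.** By (12), each cometric in the table has degree $\le2$ in the $c_k$. Moreover $G_P(t,s)=0$ whenever $P(t)=P'(t)=0$, so $\Gamma$ divides $g\,d\Gamma$. The remaining identities are:

- $g\,dQ=2E$ in row 1, and $g\,dQ=2(1-Q)E$ in row 2;
- $g\,dp_1=E$ in row 3, and $g\,dp_1=(1-p_1)E$ in rows 4 and 8;
- $g\,d\log P(0)\in\operatorname{span}(T,E)$ in rows 3, 4, 5, 8, and likewise for $P(1)$ in row 5;
- $g\,dp_1=0$ in rows 6, 7, 10, and $g\,dP(0)=0$ in row 9;
- $g\,dp_2=2E$ in row 6, and $g\,dp_2=2(1-p_2)E$ in rows 7 and 10.

They show that $g$ is tangent to $\mathbb A$ and that $g\,d\log\rho$ is affine. They also show that the reduced equation $F$ of the boundary divides $g\,dF$, and hence $\det g$.

Positive definiteness on $\Omega$ follows from the Cauchy–Schwarz inequality in root coordinates, or in angular coordinates for row 9. Each $\Omega$ is the interior of its closure, because a multiple root can be split off the real line (or the circle) by a small real perturbation within $\mathbb A$. The tangent hyperplanes of $\{D=0\}$ are $P(t)=0$, so this wall is developable of span $n$.

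**Integrability.** The Jacobian of the map from roots to coefficients is a Vandermonde determinant. So in root coordinates $\mu$ is proportional to
$$\prod_{i<j}|t_i-t_j|^\beta\,\psi$$
times the standard measure on the relevant affine space, torus or sphere.

Near a boundary point there are coordinates in which the chamber is a product of an orthant and a vector space. In these coordinates each vanishing factor is comparable to a sum of some orthant coordinates. Order these coordinates by size and integrate successively. One finds that the integral converges exactly when, for every proper face, its codimension plus the exponents of the factors vanishing on it is positive.

This quantity is a sum of contributions of the following kinds, each of which also occurs alone.

- A cluster of $k$ equal roots away from the endpoints contributes $(k-1)(1+k\beta/2)$, where $2\le k\le\min(m,n+1)$.
- A cluster of $k$ roots at the endpoint $0$ contributes $k\big(a+(k-1)\beta/2\big)$, where $1\le k\le n$. In row 5 the same holds at $1$, with $b$ in place of $a$.
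- The outer wall in rows 2, 4 and 7 contributes $c$.

So local integrability is equivalent to the conditions on $\beta,a,b,c$ in (1). The condition $\alpha>-1/n$ is the condition $\sigma>0$ of §6.

**Density of polynomials.** Under (1), the symmetric measure on the space of roots has compact support or an exponential moment. So polynomials in the roots are dense in its $L^2$ space. (In row 9, each $\bar t_i$ is the product of the other roots.) After symmetrizing, polynomials in the $c_k$ are dense in $L^2(\mu)$.

By [BOZ, Theorem 2.21], every row with parameters (1) is a solution. This completes the proof of Theorem 1. Since $\det g\ne0$ on each domain in the table, we have $\tilde\Omega^*=\tilde\Omega$ in Proposition 3.1, and Theorem 2 follows. ∎
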